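# Ten systoles in genus two: a short proof of the Judge–Parlier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Judge and Parlier proved that a translation surface of genus two has at most ten homotopy classes of systoles, and that exactly one surface, up to homothety, has ten. We give a short elementary proof. Every systole can be slid onto one fixed zero. Euler's formula allows at most nine non-crossing loops at that zero, and a comparison of lengths shows that at most one pair of loops crosses.

## 1. Introduction

Let $\omega\neq 0$ be a holomorphic 1-form on a closed Riemann surface $X$, and give $X$ the flat metric $|\omega|$. A *systole* is a shortest non-contractible loop. Let $N=N(X,\omega)$ be the number of free homotopy classes of unoriented systoles.

Let $X_{10}$ be the rectangle $[0,4]\times[0,\sqrt3]$, with the form $dz$, in which equally labelled sides are glued by translations as shown below. The sides $a,b,c,d$ have length $1$, and $v$ has length $\sqrt3$. The result has genus two and two simple zeros $p,q$. The slanted segments will be used in Section 5.

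```
    q---d---p---c---q---b---p---a---q
    |      / \             / \      |
    v    /     \         /     \    v
    |  /         \     /         \  |
    |/             \ /             \|
    p---a---q---b---p---c---q---d---p
```

**Theorem** (Judge–Parlier [JP, Theorem 1.1]). *If $X$ has genus two, then $N\le 10$. Equality holds if and only if $(X,|\omega|)$ is homothetic to $X_{10}$.*

**Previous work.** To my knowledge, the original proof is the only one in the literature. Later work on systoles of translation surfaces treats other questions, such as shortest saddle connections [BG] and the systolic ratio [CHMW].

For forms with two zeros, the proof in [JP] occupies Sections 4–9. It passes to the quotient by the hyperelliptic involution and counts arcs between Weierstrass points. Its central step is a long case analysis in plane geometry, which shows that at most two systoles avoiding the zeros pass through any Weierstrass point. Further arguments handle systoles through the zeros, separating systoles, and surfaces whose zeros are close together.

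**What is new.** We prove the whole theorem by counting loops based at a single zero. None of the steps just listed is needed, and neither are the hyperelliptic involution and Delaunay decompositions. The argument also gives $N\le 6g-2$ in genus $g$ when the zeros have orders $2g-3$ and $1$ (Section 6). I have not found that bound in the literature for $g\geq 3$.

**Credit.** The corner-cutting argument of Lemma 3 and the Euler count of Lemma 4 are classical. Judge and Parlier use corner-cutting throughout, and they use an Euler count to get $N\le 6g-3$ when there is only one zero. They also observe, on the quotient sphere, that the equality case comes from four equal arcs whose complement yields a cylinder [JP, §§6, 8]. Section 4 adapts that observation. No result of [JP] is assumed.

## 2. Standard facts

A zero of order $k$ is a cone point of angle $2\pi(k+1)$. In genus two there is either one double zero $p$, or there are two simple zeros $p,q$. All other points are called *regular*.

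A *geodesic* is a locally shortest path. Equivalently, it is straight at regular points and makes an angle of at least $\pi$ on both sides at each zero. A *saddle connection* is a straight segment between zeros, possibly equal, with no zero in its interior. There are finitely many below any given length. We write $|a|$ for the length of a path $a$.

We use three textbook facts; see [St, §§6–9, 14] and [BH, Chapters II.1, II.4].

**(F1) Uniqueness of geodesics.** Distinct geodesic paths with the same endpoints are not homotopic relative to those endpoints. This holds because the universal cover is CAT(0).

**(F2) Sliding.** Suppose a closed geodesic has angle exactly $\pi$ everywhere along one side, as happens when it avoids the zeros. Then it can be slid to that side, through parallel closed geodesics of the same length, until it runs into a zero. It sweeps out a Euclidean cylinder, and the final curve has angle $\pi$ everywhere along the side facing this cylinder.

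**(F3) A simple zero.** Four horizontal rays leave a simple zero, pointing alternately east and west. They divide a neighbourhood of the zero into four half-discs, alternately upper and lower. Hence any east ray and any west ray bound a half-disc, and *an upper and a lower half-disc have exactly one ray in common*.

A systole is a closed geodesic. It is also simple, since otherwise it would split into two shorter loops, one of them non-contractible.

In Sections 3 and 4, we rescale so that **systoles have length $2$**.

## 3. The upper bound

**Lemma 1.** *Let $a,b$ be distinct geodesic paths from $x$ to $y\ne x$. Then $|a|+|b|\ge2$. If equality holds, then $ab^{-1}$ is a systole, so the angles between $a$ and $b$ at $x$ and at $y$ are at least $\pi$.*

*Proof.* The loop $ab^{-1}$ is non-contractible by (F1). ∎

**Lemma 2.** *Every systole is homotopic to a systole through $p$.*

*Proof.* By (F2), it is homotopic to a systole $\gamma$ through some zero. Suppose $\gamma$ misses $p$. Being simple, $\gamma$ is then a single saddle connection from the simple zero $q$ to itself.

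Rotate $\omega$ so that $\gamma$ is horizontal. It leaves $q$ along an east ray and returns along a west ray, and these bound a half-disc. Replacing $\omega$ by $-\omega$ if necessary, we may assume that this is an upper half-disc. By (F2), we can slide $\gamma$ upward to a systole $\gamma'$ that contains a zero.

If $\gamma'$ also missed $p$, it would be a saddle connection from $q$ to itself whose two rays bound a lower half-disc. By (F3), $\gamma$ and $\gamma'$ would share exactly one ray. This is impossible, because a saddle connection is determined by either of its rays. So $\gamma'$ passes through $p$. ∎

Call a saddle connection an *edge* if it lies in a systole through $p$. Since systoles are simple, a systole through $p$ is of one of two kinds:

- a single edge from $p$ to $p$, which we call a *petal*;
- the union of two edges from $p$ to $q$, which we call *bridges*.

**Lemma 3.** *Distinct edges have disjoint interiors.*

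*Proof.* Otherwise two systoles through $p$ cross transversally at a regular point $x$. On each of them, choose an arc from $p$ to $x$ of length at most $1$. These are distinct geodesic paths of total length at most $2$, and they meet at $x$ at an angle less than $\pi$. This contradicts Lemma 1. ∎

**Lemma 4.** *On a closed oriented surface of genus $g\geq 2$, take $n\ge1$ simple loops based at $p$ and otherwise disjoint. If they are non-contractible and pairwise non-homotopic, then $n\le 6g-3$. In genus two, $n\le 9$.*

*Proof.* Cut along the loops. The pieces have $2n$ sides in total, and their Euler characteristics sum to $(2-2g)-1+n$. Only discs contribute positively to this sum.

A disc with one side would make a loop contractible. A disc with two sides would make two loops homotopic; its sides cannot be glued to each other, since the surface is not a sphere. So there are at most $2n/3$ discs. Hence $n+1-2g\le 2n/3$, that is, $n\le 6g-3$. ∎

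**Proposition 5.** *In genus two, $N\le10$. If $N=10$, then there are exactly four bridges, and each has length $1$.*

*Proof.* By Lemma 2, we can choose one systole through $p$ in each of the $N$ classes. If there are no bridges, then Lemmas 3 and 4 give $N\le 9$. This covers the case of a double zero.

Otherwise, by Lemma 3, the bridges $b_1,\dots,b_k$ form a star with centre $q$ and with all its tips at $p$. Thicken this star slightly, tapering at the tips. We obtain a closed disc $D$ that meets the petals only at $p$. It is embedded in $X$, except that the $k$ tips $p_1,\dots,p_k\in\partial D$ all map to $p$.

Identify $D$ topologically with a round disc. A systole $b_ib_j^{-1}$ is a path in $D$ from $p_i$ to $p_j$, so it is homotopic to the chord $p_ip_j$. Replace each chosen systole of this kind by its chord. We now have $N$ simple loops at $p$, and they meet elsewhere only where two chords cross. If no two chords cross, Lemma 4 gives $N\le9$.

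Suppose two chords cross. They have four distinct endpoints, so they come from four distinct bridges of total length $2+2=4$. By Lemma 1, any two of these four have total length at least $2$. Hence any two have total length exactly $2$, and all four have length $1$.

Lemma 1 now shows that every bridge has length at least $1$. Each bridge forms a systole with another one, so every bridge has length exactly $1$. By Lemma 1 again, the angles between bridges at $q$ are at least $\pi$. The total angle at $q$ is $4\pi$, so $k=4$.

Among the chords joining four points of a circle, only one pair crosses. Discard one chord of this pair. Lemma 4 then gives $N-1\le 9$. ∎

## 4. Uniqueness

Suppose $N=10$. By Proposition 5 and Lemma 1, the four bridges form exactly $\binom42=6$ systoles. Hence **there are at least four petals**.

**Cylinders.** At both $p$ and $q$, the four angles between consecutive bridges are at least $\pi$ and sum to $4\pi$. So they all equal $\pi$. After a rotation, the bridges are horizontal, and they occupy all the horizontal rays at $p$ and $q$.

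Cut $X$ along the bridges. The pieces are flat, with no cone points and with straight boundary, so by Gauss–Bonnet they are Euclidean cylinders. Their bottom circles have total length $4$. On every boundary circle, copies of $p$ and $q$ alternate at unit spacing. Thus there is either one cylinder of circumference $4$, or there are two of circumference $2$. In both cases, exactly two copies of $p$ lie on bottom circles.

**Height.** By Lemma 3, a petal is a segment of length $2$ inside one cylinder, joining a bottom copy of $p$ to a top copy of $p$.

Place a bottom copy of $p$ at the origin, and unroll its cylinder to a strip $\mathbb R\times[0,h]$. The top copies of $p$ form a set $(t+2\mathbb Z)\times\{h\}$. At most two of them lie at distance $2$ from the origin. If two do, they are $(\pm s,h)$ with $0<s<2$ and $2s\in2\mathbb Z$. This forces $s=1$ and $h=\sqrt3$.

It follows that there are exactly four petals, two from each bottom copy of $p$. Each cylinder has height $\sqrt3$, and each top copy of $p$ lies directly above a bottom copy of $q$. Moreover, there are exactly $6+4=10$ systoles through $p$. By Lemma 2 they represent all ten classes, so no two of them are homotopic.

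**Circumference.** The bottom and top of a cylinder of circumference $2$ would be homotopic systoles through $p$. They would be distinct by (F3), since at $p$ one bounds an upper half-disc and the other a lower half-disc. We have just excluded this. So there is a single cylinder, of circumference $4$.

**Gluing.** Label the bridges $a,b,c,d$ from left to right along the bottom. Then $a$ and $c$ have one zero as their left endpoint, while $b$ and $d$ have the other. These two types also alternate along the top, so the cyclic order there is $a,b,c,d$ or $d,c,b,a$.

In the first case, $a$ and $b$ would bound both an upper and a lower half-disc at the same zero, contrary to (F3). So the order is $d,c,b,a$.

Copies of $p$ lie above copies of $q$, so the bridge directly above $a$ is $d$ or $b$. The two possible patterns are
$$
\begin{pmatrix} d&c&b&a\\ a&b&c&d\end{pmatrix}
\qquad\text{and}\qquad
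\begin{pmatrix} b&a&d&c\\ a&b&c&d\end{pmatrix}.
$$
The first is $X_{10}$. In the second, move the first column to the end, which only changes where the cylinder is cut open. The bottom becomes $b,c,d,a$ and the top becomes its reverse $a,d,c,b$. After renaming the sides, this is again $X_{10}$.

## 5. The surface $X_{10}$ has ten classes

The horizontal saddle connections of $X_{10}$ are $a,b,c,d$. Each has length $1$ and joins $p$ to $q$.

Any other saddle connection has vertical extent $m\sqrt3$ for an integer $m\ge1$. If it is closed and $m=1$, the figure shows that its horizontal extent is an odd integer. Hence every saddle connection has length at least $1$, and every closed one has length at least $2$. By (F2), some systole is a concatenation of saddle connections, so systoles have length at least $2$.

We now exhibit ten loops of length $2$ and distinguish them in homology. The figure gives a cell structure with 1-cells $a,b,c,d,v$ and a single 2-cell, whose cellular boundary is zero. So distinct cellular 1-cycles mod $2$ represent distinct classes in $H_1(X_{10};\mathbb Z/2)$.

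The six loops made of two horizontal sides represent
$$a+b,\quad a+c,\quad a+d,\quad b+c,\quad b+d,\quad c+d .$$
The four slanted segments in the figure are loops at $p$ of length $2$. Pushing them to the boundary of the rectangle shows that, from left to right, they represent
$$v+d,\quad v+a+b+d,\quad v+a+c+d,\quad v+a .$$

These ten classes are nonzero and distinct. So the ten loops are pairwise non-homotopic systoles, and $N(X_{10})=10$ by Proposition 5. This completes the proof of the theorem. ∎

## 6. Higher genus

**Corollary.** *If $X$ has genus $g\ge2$ and $\omega$ has two zeros, of orders $2g-3$ and $1$, then $N\le 6g-2$.*

*Proof.* Let $q$ be a simple zero and let $p$ be the other zero. Section 3 never uses the value of the cone angle at $p$, and the genus enters the count only through Lemma 4. So the proof of Proposition 5 gives $N-1\le 6g-3$. ∎
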